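\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OG}{\operatorname{OGr}}
\newcommand{\IG}{\operatorname{IGr}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
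\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}

\begin{document}

\title{Quadratic entry loci beyond homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Russo conjectured that a secant defective manifold with quadratic entry loci, whose Picard group is generated by the hyperplane class, is a linear section of a rational homogeneous manifold. We disprove this by two conic-connected Fano manifolds, of dimensions $7$ and $9$. The second is not even a deformation of such a section. In secant defect zero, we construct a third infinite series of manifolds with one apparent double point, besides the rational normal scrolls and Edge's varieties, and a prime Fano sixfold of degree $29$ with the same property. We also show that normal varieties with one apparent double point have unbounded degree in every dimension $n\geq3$.
\end{abstract}

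\maketitle

\begin{center}\begin{minipage}{10.5cm}
{\it\footnotesize ``Unfortunately however, there is no other infinite list of examples but Edge's varieties and rational normal scrolls.''} {\footnotesize\cite[Introduction]{CMR}}
\end{minipage}\end{center}

\section*{Introduction}

An embedded manifold $X\subset\p^N$ is \emph{conic-connected} if two general points of $X$ lie on an irreducible conic contained in $X$. Ionescu and Russo \cite{IR1} classified these manifolds up to one case, that of \emph{prime Fano} manifolds, whose Picard group is generated by the hyperplane class $H$. That case includes many complete intersections. It also includes a much more rigid class. Let $SX$ be the secant variety, $n=\dim(X)$, and $\delta=2n+1-\dim(SX)$ the secant defect. A manifold with $\delta>0$ is an \emph{LQEL manifold} if two general points lie on a $\delta$-dimensional quadric contained in $X$. Quadrics and Severi varieties are examples. Russo \cite{Ru} classified LQEL manifolds with $\delta\geq n/2$, and Fu \cite{Fu} bounded $\delta$ by $(n+8)/3$ for those which are not quadrics. The expected general answer is the following; see \cite[Conjecture 4.5]{IR2}.

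\smallskip
\noindent{\bf Conjecture} (Ionescu--Russo). {\it Every LQEL manifold with $\Pic(X)=\Z\langle H\rangle$ arises from a rational homogeneous manifold, in its minimal embedding, by linear sections and isomorphic projections.}
\smallskip

\noindent Linear sections are understood throughout to have the expected dimension.

The analogous class for $\delta=0$ consists of the manifolds $X\subset\p^{2n+1}$ with \emph{one apparent double point}, or OADP manifolds: exactly one secant line passes through a general point of $\p^{2n+1}$. Their study began with Severi \cite{Se}. Ciliberto, Mella and Russo \cite{CMR} classified them for $n\leq3$ and collected the known examples. These are the rational normal scrolls of degree $n+2$, Edge's varieties of degrees $2n$ and $2n+1$ \cite{Ed}, a threefold of degree $8$, and a few examples due to Zak, which are homogeneous or linear sections of homogeneous manifolds. Ciliberto and Russo \cite[Introduction]{CR} later suggested that normal OADP varieties have degree bounded in terms of $n$, with expected bound $2^n+1$.

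Our main result, Theorem~\ref{main}, shows that the conjecture is false and that the list of OADP manifolds is incomplete in every dimension $n\geq4$. The counterexamples to the conjecture are two horospherical manifolds found by Pasquier \cite{Pa}; what we prove about them is that their entry loci are conics. The OADP manifolds of dimension at least four in the theorem appear to be new. Proposition~\ref{singular} shows that the conjecture also fails for $\delta=2$ if singularities in codimension seven are allowed. Proposition~\ref{normal} disproves the boundedness of normal OADP varieties.

We do not obtain a classification. In particular, we decide neither the conjecture for smooth $X$ with $\delta\geq2$, nor the boundedness of smooth OADP varieties.

The proof of Theorem~\ref{main} uses varieties swept out by the fibres of a homogeneous subbundle of a trivial bundle. Their entry loci can be written down by linear algebra. The varieties used for $\delta=0$ are singular, but their secant defect exceeds the dimension of the singular locus by exactly one. This leaves just enough room for a smooth OADP section.

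Several ideas have earlier sources. Cutting down quadratic entry loci to obtain OADP varieties is due to Zak; see \cite[\S1]{CMR}. Our first construction was suggested by the description of the threefold of degree $8$ inside a cone over $\p^1\times\p^2$ \cite{HKS,CMR}. The second extends the computation of the secant varieties of adjoint varieties by Kaji, Ohno and Yasukura \cite{KOY}. The examples in Proposition~\ref{normal} are special cases of a construction of Verra, presented in \cite[\S3]{CR}.

The ground field is $\C$, and $\p(V)$ denotes the space of lines in $V$.

\section{Two constructions of quadratic entry loci}

A \emph{secant line} of $X$ is a line spanned by two distinct points of $X$.

\begin{Definition}
An irreducible variety $X\subset\p^N$ has \emph{quadratic entry loci} if, for general $p\in SX$, there is a linear space $\Pi_p\ni p$ such that:
\begin{itemize}
\item[(a)] every secant line through $p$ lies in $\Pi_p$;
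\item[(b)] the set $X\cap\Pi_p$ is a quadric hypersurface $Q_p\subset\Pi_p$ of rank at least two, and $p\notin Q_p$.
\end{itemize}
\end{Definition}

A general line through $p$ in $\Pi_p$ is then a secant line. The secant lines through a general point of $SX$ form a family of dimension $\delta$, so $\dim(Q_p)=\delta$. Two general points $x,y\in X$ lie on $Q_p$ when $p$ is general on $\langle x,y\rangle$. Hence a manifold with quadratic entry loci and $\delta>0$ is LQEL. If $\delta=0$ and $SX=\p^N$, then $X$ is OADP.

\begin{Lemma}[Zak]\label{zak}
Let $\X\subset\p^N$ have quadratic entry loci, with $S\X=\p^N$ and secant defect $\delta<\dim(\X)$. Let $\Lambda$ be a general linear space of codimension $c\leq\delta$. Then $X=\X\cap\Lambda$ has quadratic entry loci, $SX=\Lambda$, and $\delta(X)=\delta-c$.
\end{Lemma}

\begin{proof}
By Bertini's theorem $X$ is irreducible. The variety of pairs $(p,\Lambda)$ with $p\in\Lambda$ is irreducible, so we may choose a general $p\in\p^N$ first and then a general $\Lambda$ through $p$. Then $\Pi_p\cap\Lambda$ is a general linear subspace of $\Pi_p$ through $p$, of dimension $\delta-c+1\geq1$. It contains a line through $p$ meeting $Q_p$ in two distinct points. So it satisfies (a) and (b) for $X$.
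\end{proof}

The first construction comes in two types:
\[
\begin{array}{llll}
\text{type I:}& \dim(B)=3,& J=\Hom(\C^2,B),& \varepsilon=1;\\[2pt]
\text{type II:}& \dim(B)=5,& J=\Lambda^2B\subset\Hom(B^*,B),& \varepsilon=2.
\end{array}
\]
In both, a general element of $J$ has rank $2\varepsilon$. Fix $j\geq1$ and put $W=J\oplus\Hom(B,\C^j)$. On $\Gr(\varepsilon,B)$, let $\cS\subset W\otimes\O$ be the subbundle with fibres
\[
\cS_U=\{(g,\phi)\in W\mid \im(g)\subseteq U\subseteq\ker(\phi)\}.
\]
If $\mathcal U$ denotes the tautological bundle, then
\begin{equation}\label{bundles}
\cS\simeq\O(-1)^{\oplus2}\oplus\Omega_{\p^2}(1)^{\oplus j}\ \text{ in type I},\qquad
\cS\simeq\O(-1)\oplus(\mathcal U^\perp)^{\oplus j}\ \text{ in type II}.
\end{equation}
Let $\X_j\subset\p(W)$ be the image of the natural map $\mu:\p(\cS)\to\p(W)$. A nonzero $g$ determines $U$, so $\mu$ is birational onto $\X_j$. Thus $\dim(\X_j)$ equals $3+2j$ in type I and $6+3j$ in type II, and
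\begin{equation}\label{degree}
\deg(\X_j)=\int_{\Gr(\varepsilon,B)}c(\cS)^{-1}.
\end{equation}

\begin{Proposition}\label{kernels}
The variety $\X_j$ has quadratic entry loci and $S\X_j=\p(W)$. Its secant defect is $j+2$ in type {\rm I} and $j+4$ in type {\rm II}. The quadric $Q_p$ has rank $4$ and $6$, respectively.
\end{Proposition}

\begin{proof}
Let $p=(g,\phi)\in W$ be general and put $T=\im(g)$, of dimension $2\varepsilon$. The space $J_T=\{g'\in J\mid\im(g')\subseteq T\}$ is $\Hom(\C^2,T)$ or $\Lambda^2T\subset\Hom(T^*,T)$. In either description $g$ is an isomorphism onto $T$. For $g'\in J_T$ put
\[
e(g')=g'g^{-1}\in\End(T),\qquad \bar e(g')=\tfrac1\varepsilon\operatorname{tr}(e(g'))\,\mathrm{id}_T-e(g').
\]
Both maps are linear in $g'$, and $e(g)=\bar e(g)=\mathrm{id}_T$. Let $q(g')=\det e(g')$ in type I and $q(g')=\Pf(g')/\Pf(g)$ in type II. Then $q$ is a non-degenerate quadratic form on $J_T$, it vanishes exactly when $\rk(g')\leq\varepsilon$, and
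\begin{equation}\label{CH}
\bar e(g')\,e(g')=q(g')\,\mathrm{id}_T.
\end{equation}
In type I this is the Cayley--Hamilton theorem. In type II, for general $g'$ the map $e(g')$ is diagonalizable with two double eigenvalues, the roots of $\Pf(tg-g')$. This gives \eqref{CH} for general $g'$, hence for all $g'$.

Consider the vector space
\[
\Pi=\{(g',\phi')\in W\mid g'\in J_T,\ \ \phi'|_T=\phi|_T\circ\bar e(g')\}.
\]
It contains $p$ and has dimension $\dim(J_T)+j$, because $\dim(B/T)=1$.

We claim that $\X_j\cap\p(\Pi)=\{q(g')=0\}$. On $\X_j$ we have $\rk(g')\leq\varepsilon$, which gives one inclusion. Conversely, let $(g',\phi')\in\Pi$ with $q(g')=0$. If $g'\neq0$, then $U=\im(g')=\im e(g')$ has dimension $\varepsilon$, and $\phi'(U)=0$ by \eqref{CH}. If $g'=0$, then $\phi'$ vanishes on $T$ and we may take any $U\subset T$. This proves the claim. Since $q(g)=1$, condition (b) holds.

To prove (a), write $p=(g_1,\phi_1)+(g_2,\phi_2)$ with both summands in the cone over $\X_j$. Comparing ranks gives $T=\im(g_1)\oplus\im(g_2)$. As $e(g_1)+e(g_2)=\mathrm{id}_T$, the maps $e(g_i)$ are the two projectors of this decomposition. Each has trace $\varepsilon$, so $\bar e(g_1)=e(g_2)$. Now $\phi_1$ vanishes on $\im(g_1)$ and agrees with $\phi$ on $\im(g_2)$. Therefore
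\[
\phi_1|_T=\phi|_T\circ e(g_2)=\phi|_T\circ\bar e(g_1).
\]
So $(g_1,\phi_1)\in\Pi$, and the secant line lies in $\p(\Pi)$. Finally, $\delta=\dim(\Pi)-2$.
\end{proof}

The second construction uses images instead of kernels. Let $\g$ be a simple Lie algebra, $G$ its simply connected group, and $\theta$ the highest root. Let $Z=G\cdot[e_\theta]\subset\p(\g)$ be the adjoint variety. Let $V$ be a $\g$-module on which the coroot $\theta^\vee$ has eigenvalues in $\{-1,0,1\}$. Define
\[
X(\g,V)=\overline{\{[(g,v)]\mid [g]\in Z,\ v\in gV\}}\subset\p(\g\oplus V).
\]
The set under the bar is closed in $\{g\neq0\}$, so taking the closure only adds points of $\p(V)$.

\begin{Proposition}\label{images}
The variety $X(\g,V)$ has quadratic entry loci, and they are smooth conics. In particular it has secant defect one, and two general points of it lie on a smooth conic.
\end{Proposition}

\begin{proof}
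Write $(\ ,\ )$ for the Killing form. By the Bruhat decomposition, the pairs $([g_1],[g_2])\in Z\times Z$ with $(g_1,g_2)\neq0$ form a single open $G$-orbit, that of $([e_\theta],[e_{-\theta}])$. For such a pair, $g_1$ and $g_2$ generate a subalgebra $\s\simeq\mathfrak{sl}_2$, and $g=g_1+g_2$ is conjugate to a nonzero multiple of $\theta^\vee$. The eigenspaces of $\operatorname{ad}(\theta^\vee)$ for the eigenvalues $\pm2$ are the lines $\C e_{\pm\theta}$. Hence $\s$ is spanned by $g$ and by the two eigenlines of $\operatorname{ad}(g)$ whose eigenvalues have largest modulus. In particular, \emph{$\s$ depends only on $g$}.

The intersection $Z\cap\p(\s)$ is the conic of nilpotent elements of $\s$. By the hypothesis on $V$, the $\s$-module $V$ is the sum of a trivial module and of $V_1=\s V$, a sum of copies of $\C^2$. So $g$ is invertible on $V_1$, and
\begin{equation}\label{split}
V_1=g_1V\oplus g_2V.
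\end{equation}

A general point of the secant variety is therefore $p=(g,u)$, with $g$ as above and $u\in V_1$. Consider the three-dimensional space
\[
\Pi=\{(g',\,g'g^{-1}u)\mid g'\in\s\}.
\]
It contains $p$. A nonzero element of $\Pi$ gives a point of $X(\g,V)$ exactly when $g'$ is nilpotent. So $X(\g,V)\cap\p(\Pi)$ is a smooth conic not containing $p$.

Let $p=(g_1',u_1)+(g_2',u_2)$ be any decomposition in the cone over $X(\g,V)$. We have $(g_i',g_i')=0$ and $(g,g)\neq0$, hence $(g_1',g_2')\neq0$. The subalgebra generated by $g_1',g_2'$ is thus $\s$. Since $u=g_1'g^{-1}u+g_2'g^{-1}u$, the direct sum \eqref{split} for the pair $g_1',g_2'$ gives $u_i=g_i'g^{-1}u$. Both summands lie in $\Pi$, which proves (a).
\end{proof}

For $\g=\mathfrak{sp}_{2m}$ or $\mathfrak{sl}_m$, and $V$ a sum of copies of the standard module, one obtains manifolds from cases (ii) and (iii) of \cite[Theorem 2.2]{IR1}. The counterexamples will come from two other choices.

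\section{New manifolds with quadratic entry loci}

We write $i(X)$ for the index of a Fano manifold. Let $\C^7$ be the smallest non-trivial module of $\g_2$, and let $\C^8$ be the spin module of $\mathfrak{so}_7$.

\begin{Theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item[(i)] The varieties
\[
X_7=X(\g_2,\C^7)\subset\p^{20},\qquad X_9=X(\mathfrak{so}_7,\C^8)\subset\p^{28}
\]
are prime Fano manifolds of dimensions $7$ and $9$ and of indices $4$ and $5$. They are conic-connected LQEL manifolds with $\delta=1$. Neither arises from a rational homogeneous manifold by linear sections and isomorphic projections. Moreover, $X_9$ is not deformation equivalent to any manifold arising in this way.

\item[(ii)] For every $n\geq3$ there is an OADP manifold $Y_n\subset\p^{2n+1}$ of degree $\frac{n^2+n+4}2$ which is a linear $\p^{n-2}$-bundle over $\p^2$. For $n\geq4$ it is not an intersection of quadrics.

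\item[(iii)] There is an OADP manifold $F\subset\p^{13}$ which is a prime Fano sixfold of index $3$ and degree $29$. It is not a linear section of a rational homogeneous manifold.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
The Ionescu--Russo conjecture is false, and so is its analogue for OADP manifolds. In every dimension $n\geq4$ there is an OADP manifold which is not a rational normal scroll, an Edge variety, or one of Zak's examples.
\end{Corollary}

Indeed, $Y_n$ has Picard number two, while Zak's examples have Picard number one, and $\deg(Y_n)>2n+1$. The manifold $Y_3$ is the known scroll of degree $8$. The next members have degrees $12,17,23,\dots$

We need a short list of homogeneous manifolds.

\begin{Lemma}\label{list}
Let $X$ be a prime Fano manifold of dimension $n\geq3$ which is a complete intersection of $c\geq0$ hyperplane sections of a rational homogeneous manifold $M$. Then $h^0(X,H)=h^0(M,H)-c$. Moreover:
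\begin{enumerate}
\item[(a)] if $n-i(X)=3$, then $M$ is $\Gr(2,7)$, $\Gr(3,6)$ or $\OG(2,7)$, with
\[
(\dim(M),\ h^0(M,H),\ \deg(M))=(10,21,42),\ (9,20,42),\ (7,21,56);
\]
\item[(b)] if $n-i(X)=4$, then $h^0(M,H)\leq28$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the Lefschetz theorem $\Pic(M)=\Z\langle H\rangle$, and by adjunction $\dim(M)-i(M)=n-i(X)$. The formula for $h^0$ follows from the Koszul complex and Kodaira vanishing. The dimensions and indices of the classical homogeneous manifolds of Picard number one are as follows.
\[
\begin{array}{l|c|c}
M&\dim(M)&i(M)\\ \hline
\Gr(k,m)&k(m-k)&m\\
\IG(k,m),\ m\text{ even}&k(m-k)-\binom k2&m-k+1\\
\OG(k,m),\ 2k\leq m-3&k(m-k)-\binom{k+1}2&m-k-1\\
\text{spinor variety of }D_l&\binom l2&2l-2
\end{array}
\]
Among the exceptional ones, $\dim(M)-i(M)\leq4$ holds only for the two manifolds of $G_2$, where the difference is $0$ or $2$, and for the Cayley plane and its hyperplane section $F_4/P_4$, where it is $4$. So difference $3$ gives the manifolds in (a). Difference $4$ gives $\Gr(2,8)$, $\IG(2,8)$, $\OG(2,8)$, the Cayley plane and $F_4/P_4$, for which $h^0(M,H)=28,27,28,27,26$.
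\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We treat the three parts in turn.

\vskip4pt
\noindent{\it Case} (i). Let $X=X(\g,V)$ be $X_7$ or $X_9$. The adjoint variety $Z$ has dimension $5$, respectively $7$, and index $(\dim(Z)+1)/2$. The eigenvalues $1,0,-1$ of $\theta^\vee$ on $V$ have multiplicities $2,3,2$, respectively $2,4,2$. So Proposition~\ref{images} applies, the spaces $gV$ form a bundle $\mathcal B$ of rank two on $Z$, and $\dim(X)=7$, respectively $9$. As $V$ is irreducible, $X$ spans $\p(\g\oplus V)$.

The plane $e_\theta V$ contains a highest weight vector $v_\omega$ of $V$. It is an irreducible module for a Levi subgroup of the stabilizer of $[e_\theta]$. The derived group of this Levi subgroup fixes $e_\theta$ and acts on the plane as $\mathrm{SL}_2$, so it is transitive on the nonzero vectors. Hence $X$ is the closure of the orbit $G\cdot[e_\theta+v_\omega]$.

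These two orbit closures are the horospherical varieties of Pasquier's list attached to $G_2$ and to $(B_3,\omega_2,\omega_3)$. By \cite[Theorem 0.1]{Pa}, they are smooth and not homogeneous under their automorphism groups. By Proposition~\ref{images}, they are conic-connected and LQEL with $\delta=1$.

The open subset $\{g\neq0\}$ of $X$ is the total space of $\mathcal B\otimes\O_Z(1)$. Its complement is $G\cdot[v_\omega]$, a quadric of dimension $5$, respectively $6$, so it has codimension at least two. Therefore $\Pic(X)=\Pic(Z)=\Z\langle H\rangle$. On the conic $Z\cap\p(\s)\simeq\p^1$, the bundle $\mathcal B$ restricts to $\O_{\p^1}(-1)^{\oplus2}$ and $\O_Z(1)$ restricts to $\O_{\p^1}(2)$. Hence $c_1(\mathcal B\otimes\O_Z(1))=H$, and $i(X)=i(Z)+1$, which is $4$, respectively $5$.

A manifold obtained from $M$ by linear sections and isomorphic projections is a complete intersection of hyperplane sections of $M$. So Lemma~\ref{list} applies to it.

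For $X_7$ we have $n-i(X)=3$ and $h^0(H)\geq21$. The seven-dimensional sections of $\Gr(2,7)$ and $\Gr(3,6)$ have $h^0(H)=18$. This leaves only $X_7\simeq\OG(2,7)$, which is impossible because $X_7$ is not homogeneous.

For $X_9$ we have $n-i(X)=4$ and $h^0(H)\geq29$, which contradicts Lemma~\ref{list}(b). A Fano manifold deformation equivalent to $X_9$ has cyclic Picard group, the same dimension and index, and the same $h^0(H)=\chi(H)$ for the ample generator. If it is a linear section of a homogeneous manifold in its minimal embedding, the same contradiction arises.

\vskip4pt
\noindent{\it Case} (ii). Take $\X_j$ of type I with $j=n-1\geq2$. Let $\Lambda\subset\p(W)$ be a general linear space of codimension $j+2$, and put $Y_n=\X_j\cap\Lambda$. Then $\dim(Y_n)=n$ and $\dim(\Lambda)=2n+1$. By Proposition~\ref{kernels} and Lemma~\ref{zak}, $Y_n$ is OADP.

We check that it is smooth. The scheme-theoretic fibre of $\mu$ over $[(g,\phi)]$ is defined in $\p(B)$ by the equations $b\wedge g=0$ and $\phi(b)=0$. These are linear in $b$. So the fibre is empty or a reduced point, unless $[(g,\phi)]$ belongs to
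\[
\Sigma=\{g=0,\ \rk(\phi)\leq1\}\simeq\p^2\times\p^{j-1}.
\]
Since $\mu$ is proper, it is a closed immersion over $\p(W)\setminus\Sigma$. Now $\dim(\Sigma)=j+1$, so $\Lambda$ misses $\Sigma$. Hence $Y_n\simeq\mu^{-1}(\Lambda)$, which is smooth by Bertini's theorem.

The equations of $\Lambda$ define a map $\cS\to\O^{\oplus(j+2)}$. As $\cS^*$ is generated by $W^*$ and has rank $2j+2$, a general such map drops rank in codimension $j+1\geq3$. It is therefore surjective on $\p^2$, and $Y_n$ is the projectivization of its kernel, a bundle of rank $j=n-1$.

Let $h$ be the class of a line in $\p^2$. By \eqref{bundles} and \eqref{degree},
\[
\deg(Y_n)=\int_{\p^2}\frac{(1+h)^j}{(1-h)^2}=3+2j+\binom j2=\frac{n^2+n+4}2 .
\]

Finally, assume $j\geq3$. The space $L=\Lambda\cap\{g=0\}$ is a general linear subspace of $\p(\Hom(B,\C^j))$, of dimension $2j-3$. The set $Y_n\cap L=\{\rk(\phi)\leq2\}$ has dimension $j-1$, so it is a proper subset of $L$. The generic determinantal variety is arithmetically Cohen--Macaulay, with ideal generated by the $3\times3$ minors \cite{BV}. So the ideal of its general section $Y_n\cap L$ is generated by cubics as well. Every quadric containing $Y_n$ thus contains $L$, while $Y_n$ does not.

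\vskip4pt
\noindent{\it Case} (iii). Take $\X=\X_2\subset\p^{19}$ of type II. It has dimension $12$ and secant defect $6$. Let $F$ be a general linear section of codimension $6$. By Proposition~\ref{kernels} and Lemma~\ref{zak}, $F\subset\p^{13}$ is an OADP sixfold. Put
\[
\Sigma=\{g=0,\ \rk(\phi)\leq1\}\simeq\p^4\times\p^1,\qquad \X^\circ=\X\setminus\Sigma .
\]
The variety $\X^\circ$ is covered by two open subsets.
\begin{itemize}
\item The subset $\{g\neq0\}$ is the total space of $\mathcal N=(\mathcal U^\perp\otimes\O(1))^{\oplus2}$ over $\Gr(2,5)$.
\item On $\{\rk(\phi)=2\}$, the space $\ker(\phi)$ has dimension three, so all elements of $\Lambda^2\ker(\phi)$ are decomposable. Hence $[(g,\phi)]\in\X$ exactly when $g\in\Lambda^2\ker(\phi)$. This subset is therefore a vector bundle of rank three over an open subset of $\p^9$.
\end{itemize}
So $\X^\circ$ is smooth. Since $\dim(\Sigma)=5$, the section $F$ lies in $\X^\circ$ and is smooth.

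The complement of $\{g\neq0\}$ in $\X^\circ$ has codimension three. Consequently $\Pic(\X^\circ)$ and $H^2(\X^\circ,\Z)$ are freely generated by $H$, and
\[
-K_{\X^\circ}=-K_{\Gr(2,5)}+c_1(\mathcal N)=5H+4H=9H .
\]
By adjunction $-K_F=3H$, so $F$ is Fano and $\Pic(F)=H^2(F,\Z)$. We use the Lefschetz theorem for quasi-projective manifolds \cite[Part II, 5.1]{GM}: restriction to a general linear section of dimension $d$ is an isomorphism on integral cohomology in degrees less than $d$. It gives $\Pic(F)=\Z\langle H\rangle$.

To compute the degree, write $c(\mathcal U^*)=1+\sigma_1+\sigma_{11}=c(\mathcal U^\perp)^{-1}$. On $\Gr(2,5)$ we have $\sigma_1^6=5$, $\sigma_1^4\sigma_{11}=2$ and $\sigma_1^2\sigma_{11}^2=1$. By \eqref{bundles} and \eqref{degree},
\[
\deg(F)=\int\frac{(1+\sigma_1+\sigma_{11})^2}{1-\sigma_1}
=4\sigma_1^6+4\sigma_1^4\sigma_{11}+\sigma_1^2\sigma_{11}^2=29 .
\]
Since $\dim(F)-i(F)=3$ and $29\notin\{42,56\}$, Lemma~\ref{list}(a) shows that $F$ is not a linear section of a rational homogeneous manifold.
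\end{proof}

The two counterexamples in (i) behave differently. The manifold $X_7$ is a specialization of $\OG(2,7)$ \cite{PP}, so it alone would leave open a version of the conjecture up to deformation. The manifold $X_9$ excludes that version too.

Our convention on linear sections is relevant here. Let $e_0$ be an isotropic vector orthogonal to $V$ in a quadratic space of dimension $\dim(V)+2$. The linear map $(g,v)\mapsto g+v\wedge e_0$ embeds $X_7$ in $\OG(2,9)$ and $X_9$ in $\OG(2,10)$. Their linear spans meet these Grassmannians in more than the expected dimension.

The sixfold $F$ extends twice with only a small singular locus. So a proof of the conjecture for $\delta=2$ would have to use smoothness in codimension seven.

\begin{Proposition}\label{singular}
For $\delta=1,2$ there is a variety $F_\delta\subset\p^{13+\delta}$, of dimension $6+\delta$ and secant defect $\delta$, whose entry loci are smooth quadrics and which is not a linear section of a rational homogeneous manifold. The singular locus of $F_1$ consists of five points, and that of $F_2$ is a curve.
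\end{Proposition}

\begin{proof}
With the notation of Case (iii), let $F_\delta=\X\cap\Lambda$, where $\Lambda$ is general of codimension $6-\delta$. Lemma~\ref{zak} gives quadratic entry loci of dimension $\delta$. They are smooth, because a quadratic form of rank $6$ is non-degenerate on a general vector subspace of dimension $3$ or $4$. The sixfold $F$ is a general linear section of $F_\delta$, so $F_\delta$ is not a linear section of a homogeneous manifold.

By Bertini's theorem, $F_\delta$ is smooth outside $\Sigma\cap\Lambda$. Let $[(0,\phi)]\in\Sigma$. The variety $\X$ contains $\p^9=\{g=0\}$ and the cone with vertex $[(0,\phi)]$ over $\Gr(2,\ker(\phi))\subset\p^5$. Its Zariski tangent space at this point thus has dimension at least $9+6>12$. So every point of $\Sigma\cap\Lambda$ is singular on $F_\delta$. It remains to note that $\Sigma$ has dimension $5$ and degree $5$.
\end{proof}

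The degrees in Theorem~\ref{main}(ii) and (iii) respect the bound $2^n+1$ suggested in \cite{CR}. For normal varieties, the setting in which it was proposed, no bound exists.

\begin{Proposition}\label{normal}
For every $n\geq3$ and $d\geq1$ there is a normal, arithmetically Cohen--Macaulay OADP variety $X\subset\p^{2n+1}$ of dimension $n$ and degree $(d+1)(n+1)$.
\end{Proposition}

\begin{proof}
Let $Y\subset\p^{2n-1}$ be a smooth rational normal scroll of dimension $n-1$. It has degree $n+1$, is arithmetically Cohen--Macaulay, and is OADP \cite[\S2]{CMR}. Use coordinates $(g,v)\in\C^{2n}\oplus\C^2$ on $\p^{2n+1}$, and let $Y'$ be the cone over $Y$ with vertex the line $\ell=\{g=0\}$. For general forms $f_0,f_1$ of degree $d$ in $g$, put
\[
X=Y'\cap\{v_0f_1(g)-v_1f_0(g)=0\}.
\]
This is a hypersurface section of $Y'$. So it is arithmetically Cohen--Macaulay, connected, of dimension $n$ and of degree $(d+1)(n+1)$.

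At a point outside $\ell$ where $(f_0,f_1)\neq(0,0)$, the equation has a nonzero derivative in $v$. Where $f_0=f_1=0$, the differentials $df_0$ and $df_1$ are independent on $Y$, so $X$ is smooth there provided $v\neq0$. The singular locus thus lies in $\ell\cup\{v=0,\ f_0=f_1=0\}$, which has dimension at most $\max(1,n-3)\leq n-2$. By Serre's criterion $X$ is normal, and hence irreducible.

The remaining step is Verra's argument. Let $p=(g,v)$ be general. Up to order, there is a unique decomposition $g=g_1+g_2$ in the cone over $Y$, and $([g_1],[g_2])$ is a general pair of points of $Y$. So the two vectors $f(g_i)=(f_0(g_i),f_1(g_i))$ form a basis of $\C^2$. A decomposition of $p$ in the cone over $X$ is the same as a decomposition $v=v'+v''$ with $v'\in\C f(g_1)$ and $v''\in\C f(g_2)$. There is exactly one, so $X$ is OADP.
\end{proof}

\end{document}
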